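\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Br}{{\rm Br}}

\begin{document}
\title{Ideal webs, spectral surfaces, and symmetries of 3d Calabi-Yau categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
Goncharov assigned a 3d Calabi-Yau category to a decorated surface $S$ and the group $G=PGL_m$. An extension $\Gamma_{G,S}$ of the mapping class group by a braid group acts on it. He conjectured that $\Gamma_{G,S}$ maps to the fundamental group of the space of smooth spectral curves. We prove two predictions of this picture.

First, for punctured surfaces and $m\geq3$, the group $\Gamma_{G,S}$ acts on the spectral surface by mapping classes. The reflection functors act by Dehn twists.

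Second, in genus at least four, counting the reflection functors in a braid gives a central extension of the mapping class group. On subsurfaces its class is $\pm(m^3-m)\kappa_1$, the class of the discriminant. For surfaces without boundary we obtain it modulo an explicit integer. As a consequence, if $S$ has boundary, no finite index subgroup of the mapping class group lifts to $\Gamma_{G,S}$.

The conjecture itself is not proved here.
\end{abstract}

\section{Introduction and main results}

\subsection{The extended mapping class group and the Hitchin base}

Let $S$ be a connected decorated surface of genus $g$, with mapping class group $\Gamma_S$. We regard the punctures as distinguished points of a compact surface. Let $G=PGL_m$, $m\geq 2$. The ground field $k$ has characteristic zero.

In \cite{G}, an ideal triangulation $T$ of $S$ gives rise to a bipartite graph ${\cal W}_T$ on $S$, its {\it ideal ${\rm A}_{m-1}$-web}. The web determines a 3d Calabi-Yau category ${\cal C}$, generated by spherical objects $S_F$ labelled by the internal faces $F$. The reflection functors ${\rm R}_{S_F}$ generate a group $\Br_{G,S}$. Flips of triangulations enlarge it to an extension
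\begin{equation}\label{ext}
1\lra \Br_{G,S}\lra \Gamma_{G,S}\lra \Gamma_S\lra 1.
\end{equation}

Suppose that $S$ has no boundary, and let ${\rm B}^\times$ be the complement to the discriminant in the universal Hitchin base. Conjecture 6.2 of \cite{G} predicts a homomorphism
\begin{equation}\label{conj}
\Gamma_{G,S}\lra \pi_1({\rm B}^\times)
\end{equation}
over $\Gamma_S$, which realises the symmetries of ${\cal C}$ as monodromy. A loop in ${\rm B}^\times$ has two basic invariants:
\begin{itemize}
\item the monodromy of the spectral curve;
\item the winding of the discriminant, which is recorded by a central extension of $\Gamma_S$.
\end{itemize}
We construct counterparts of both directly on $\Gamma_{G,S}$. The difficulty is that we have no presentation of $\Br_{G,S}$. Its relations are, by definition, whatever relations hold in the category.

\subsection{The action on the spectral surface}

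Reverse the cyclic order of the edges at the $\bullet$-vertices of ${\cal W}_T$. The resulting ribbon graph is the spine of a punctured surface $\Sigma$, the {\it spectral surface} \cite{GK}, \cite{G}. The boundary of a face $F$ gives an oriented simple closed curve $\gamma_F\subset\Sigma$. Let ${\rm Mod}(\Sigma)$ be the mapping class group of $\Sigma$.

\begin{theorem}\label{A}
Let $S$ be a decorated surface without boundary, other than the sphere with three punctures. Let $m\geq 3$. Then there is a homomorphism
$$
\rho:\Gamma_{G,S}\lra {\rm Mod}(\Sigma)
$$
which sends ${\rm R}_{S_F}$ to the Dehn twist along $\gamma_F$. The natural map $\pi_1(\Sigma)=\pi_1({\cal W}_T)\to\pi_1(S)$ is $\Gamma_{G,S}$-equivariant up to conjugation.
\end{theorem}

In particular, every relation between the reflection functors holds between the Dehn twists.

\subsection{The discriminant class and the splitting problem}

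Set $d=0$ if $S$ has boundary. If $S$ has $n$ punctures and no boundary, set
$$
d=m(2g-2)+(m-1)n.
$$

Let $S'\subset S$ be a subsurface of genus $h$, $3\leq h<g$, bounded by one ideal arc and with no punctures inside. Let $M={\rm Mod}_{h,1}$ be its mapping class group. Recall that $H^2(M;\Z)$ is infinite cyclic, and that the first Mumford-Morita-Miller class $\kappa_1$ is $12$ times a generator \cite{H}, \cite{AC}.

\begin{theorem}\label{B}
Let $g\geq 4$ and $m\geq 2$.

i) There is a homomorphism $\deg:\Br_{G,S}\to\Z/d\Z$ with $\deg{\rm R}_{S_F}=1$ for all $F$. It is invariant under conjugation by $\Gamma_{G,S}$. If $S$ has boundary and $m\geq3$, it identifies the abelianisation of $\Br_{G,S}$ with $\Z$.

ii) The central extension $\Gamma_{G,S}/{\rm Ker}(\deg)$ of $\Gamma_S$, pulled back to $M$, has the class
$$
\pm(m^3-m)\,\kappa_1\in H^2(M;\Z/d\Z).
$$
\end{theorem}

This is the class which (\ref{conj}) leads one to expect. Let $\omega$ be the relative canonical class of the universal curve, and let $L$ be its twist by the punctures. The universal spectral curve has degree $m$ over the universal curve. The differential of its equation is a section of a rank two bundle with Chern roots $(m-1)L$ and $mL+\omega$. So the discriminant is the push forward of $m(m-1)(mL^2+L\omega)$, which is $(m^3-m)\kappa_1$; compare \cite{Ba}. We do not use this calculation below.

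Theorem \ref{B} shows that the passage from $\Gamma_S$ to $\Gamma_{G,S}$ cannot be avoided.

\begin{theorem}\label{C}
Let $g\geq 4$ and $m\geq 2$.

i) If $S$ has boundary, then (\ref{ext}) does not split over any finite index subgroup of $\Gamma_S$.

ii) If $S$ has no boundary and $d$ does not divide $12(m^3-m)$, then (\ref{ext}) does not split.
\end{theorem}

For a given $m$, the condition in ii) excludes only finitely many surfaces.

\subsection{Concluding remarks}

\paragraph{Earlier work.}
For $m=2$ and surfaces without punctures, Qiu \cite{Q} identified $\Br_{G,S}$ with a subgroup of a surface braid group. King and Qiu \cite{KQ} related it to fundamental groups of spaces of quadratic differentials. In higher rank, Smith \cite{Sm} realised categories of this kind inside Fukaya categories. Liao \cite{L} compared moves of webs with the local monodromy of the Hitchin fibration on the level of lattices.

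Theorem \ref{A} has two close predecessors. Keating \cite{Kea} proved that relations between Dehn twists in the stabilised Milnor fibre of a plane curve singularity descend to the curve. Bocklandt \cite{Bo} related matrix factorisations over the Jacobian algebra of a consistent dimer model to the Fukaya category of the mirror surface. Our graphs are not consistent dimer models, and we replace the Jacobian algebra by a diagram of hereditary orders.

The proof of Theorem \ref{B} uses graded Grothendieck groups as in \cite{KhS}, graded mutations as in \cite{AO}, and an argument of Amiot \cite{Am}. The count of red mutations in Section \ref{s5} also governs dilogarithm identities \cite{N}. Central extensions coming from the pentagon relation are familiar in quantum Teichm\"uller theory \cite{FS}. Cocycles on flips with values in $H_1$ were studied in \cite{KPT}.

\paragraph{What is not proved.}
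We do not construct the homomorphism (\ref{conj}). For surfaces without boundary the conjecture suggests an integer valued degree, and we obtain it only modulo $d$.

\paragraph{The structure of the paper.}
Section \ref{s2} recalls the constructions of \cite{G}. Theorem \ref{A} is proved in Section \ref{s3}. Sections \ref{s4} and \ref{s5} prove Theorems \ref{B} and \ref{C}, and are independent of Section \ref{s3}.

\section{Webs, mutations, and the group $\Gamma_{G,S}$}\label{s2}

\paragraph{1. The web.}
Our triangulations have no self-folded triangles. We choose the initial triangulation $T$ so that all punctures have valency at least $3$.

Cut each triangle into $m^2$ small ones. The downward triangles are the $\bullet$-vertices of ${\cal W}_T$. The upward triangles, glued along the edges of $T$, form regions which are the $\circ$-vertices. A region meeting $\partial S$ gives a vertex lying on $\partial S$. The faces correspond to the vertices of the subdivision other than the special points. A face is {\it internal} if this vertex is not on $\partial S$.

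The quiver has the internal faces as vertices. Its arrows are dual to the edges, with the $\bullet$-vertex on the right. It has no loops and no $2$-cycles. The potential is
$$
P=\sum_{\bullet}C_v-\sum_{\circ}C_v,
$$
where $C_v$ is the cycle of arrows around $v$, if there is one. The space $\Ext^1(S_i,S_j)$ has a basis labelled by the arrows $i\to j$.

Let $m\geq 3$. A point of the subdivision on an edge of $T$ is joined by a single arrow to an interior point of each adjacent triangle. The interior points of a triangle are also connected by single arrows. Thus
\begin{equation}\label{single}
\mbox{for $m\geq3$ the quiver is connected through arrows of multiplicity one.}
\end{equation}

\paragraph{2. Mutations.}
Let $\{S_i\}$ be a collection of spherical objects. Suppose that, for each $i\neq k$, the space $\Ext^\bullet(S_k,S_i)$ sits in a single degree, $1$ or $2$. There are two mutations at $k$:
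$$
\begin{array}{lll}
\mu_k^+:& S_k\mapsto S_k[-1],& S_i\mapsto{\rm Cone}\bigl(\Ext^1(S_k,S_i)\otimes S_k[-1]\to S_i\bigr),\\[2pt]
\mu_k^-:& S_k\mapsto S_k[1],& S_i\mapsto{\rm Cone}\bigl(S_i\to\Ext^1(S_i,S_k)^*\otimes S_k[1]\bigr)[-1].
\end{array}
$$
They preserve the assumption at $k$, are mutually inverse, and commute with autoequivalences. On collections one has
\begin{equation}\label{sq}
\mu_k^+\mu_k^+={\rm R}_{S_k},\qquad \mu_k^+={\rm R}_{S_k}\circ\mu_k^-.
\end{equation}

\begin{lemma}\label{orbit}
Every object obtained from $\{S_F\}$ by such mutations is a shift of $\beta(S_F)$, for some $F$ and some $\beta\in\Br_{G,S}$.
\end{lemma}

\begin{proof}
A mutation shifts an object, or leaves it alone, or applies ${\rm R}_{S_k}^{\pm1}$ to it. By induction ${\rm R}_{S_k}$ is conjugate in $\Br_{G,S}$ to a generator.
\end{proof}

\paragraph{3. Words.}
We use the following facts from \cite[Propositions 1.1, 5.10 and Section 5.3]{G}.
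\begin{itemize}
\item A flip changes the web by a specified sequence of two by two moves and shrink / expand moves, followed by an isotopy. All this happens in the quadrilateral of the flip.
\item The mutation at the face of a two by two move gives a cluster collection, described by the quiver with potential of the new web.
\end{itemize}

A {\it word} $w$ consists of a mapping class $\varphi$ and a sequence of steps leading from $T$ to $\varphi T$. A step is either a flip, or a positive or negative twist at an internal face. We apply it to the cluster collection by performing $\mu^+$ for each two by two move, and $\mu_F^\pm\mu_F^\pm$ for a twist at $F$. There is an autoequivalence $\Phi_w$ which sends $S_F$ to the final object labelled by $\varphi F$.

Two autoequivalences are identified if they agree on all $S_F$. The group $\Gamma_{G,S}$ consists of the pairs $(\varphi,\Phi_w)$. The product $ww'$ is $w$ followed by the $\varphi$-translate of $w'$, and $\Phi_{ww'}=\Phi_w\Phi_{w'}$.

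\section{The 3d Calabi-Yau category and the spectral surface}\label{s3}

In this section $S$ and $m$ are as in Theorem \ref{A}. All faces are internal. Paths are composed from left to right.

\subsection{A diagram of hereditary orders}

We assign a $k[\ell]$-linear category $\Lambda_c$ to every face, edge and vertex $c$ of the web.
\begin{itemize}
\item For a face $F$, set $\Lambda_F=k[\ell]$.
\item For an edge $e$ with dual arrow $a$, let $\Lambda_e$ be the path category of a $2$-cycle $a,\bar a$.
\item For a vertex $v$, let $\Lambda_v$ be the path category of the abstract cycle $C_v$.
\end{itemize}
In the last two cases $\ell$ is the path going once around the cycle. Each side of an edge gives a functor $\Lambda_F\to\Lambda_e$. Each end of an edge gives a functor $\Lambda_e\to\Lambda_v$, with $a\mapsto a$ and $\bar a\mapsto\partial_aC_v$. We get a commutative diagram of $k[\ell]$-linear functors, indexed by the incidences of cells.

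\begin{lemma}\label{hoc}
The homotopy colimit of this diagram, in dg categories over $k$, is the Ginzburg category of the quiver with potential $P$.
\end{lemma}

\begin{proof}
We replace the diagram by a cofibrant one, freely adding generators cell by cell.

A face contributes a loop $\ell_F$. An arrow $a:F\to F'$ contributes $a,\bar a$, and generators $h_a,h'_a$ of degree $-1$ with
$$
dh_a=a\bar a-\ell_F,\qquad dh'_a=\bar aa-\ell_{F'}.
$$
A vertex $v$ contributes a generator $y_{v,a}$ of degree $-1$ for each arrow of $C_v$. It also contributes a generator $z_{v,ba}$ of degree $-2$ for each pair of consecutive arrows $b,a$. Set
$$
dy_{v,a}=\bar a-\partial_aC_v,\qquad dz_{v,ba}=(h_a-ay_{v,a})-(h'_b-y_{v,b}b).
$$
For an edge, cancelling $h_a,h'_a$ against $\ell_F,\ell_{F'}$ leaves $\Lambda_e$. For a vertex, cancelling the pairs $(y,\bar a)$, $(h,\ell)$, $(z,h')$ leaves $\Lambda_v$. So this is a resolution of the diagram. Its colimit is the dg category with all these generators.

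In the colimit, cancel $\bar a$ against the generator $y_{\circ,a}$, and put $a^*=-y_{\bullet,a}$. Then $da^*=\partial_aP$.

Around a face $F$ with $2s$ sides there are $2s$ generators $h,h'$. Consecutive ones are linked by the $2s$ generators $z$. Cancel one of the former against $\ell_F$, and the others against $2s-1$ of the $z$'s. One generator $t_F$ of degree $-2$ remains, the alternating sum of the $z$'s. It satisfies
$$
dt_F=\sum_{a\ {\rm leaving}\ F}aa^*-\sum_{b\ {\rm entering}\ F}b^*b .
$$
This is the Ginzburg category.
\end{proof}

\subsection{Three categories}

Write $D^b$ for complexes of modules with finite dimensional total cohomology, and $D_{\rm sg}$ for the quotient by perfect complexes. The restriction of a projective $\Lambda_v/\ell$-module to $\Lambda_e/\ell$ is projective. So we can take homotopy limits along the restriction functors:
$$
{\cal K}=\lim D^b(\Lambda_c),\qquad {\cal D}=\lim D^b(\Lambda_c/\ell),\qquad {\cal F}=\lim D_{\rm sg}(\Lambda_c/\ell).
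$$
There are exact functors $\iota:{\cal D}\to{\cal K}$ and $q:{\cal D}\to{\cal F}$, and $\iota$ detects isomorphisms.

Let $\widetilde S_F\in{\cal D}$ be given by $k$ at every copy of $F$, with all arrows acting by zero. By Lemma \ref{hoc} and \cite[Lemma 5.2]{G}, the category ${\cal C}$ is the subcategory of ${\cal K}$ generated by the objects $S_F=\iota\widetilde S_F$.

\paragraph{1. Lifting from ${\cal K}$ to ${\cal D}$.}
The element $\ell$ is not a zero divisor, and $\Lambda_c$ has finite global dimension. So $\Lambda_c/\ell$-modules carry the Eisenbud operator $u$ of degree $2$. On a morphism complex, the cone of $u$ computes morphisms over $\Lambda_c$, while inverting $u$ computes morphisms in $D_{\rm sg}(\Lambda_c/\ell)$.

The operator comes from the base change $k[\ell]\to k$, so it is compatible with the restriction functors. Morphism complexes in our limits are finite limits of the local ones. Hence for $X,Y\in{\cal D}$ the spaces $H^n=\Hom^n_{\cal D}(X,Y)$ and $K^n=\Hom^n_{\cal K}(\iota X,\iota Y)$ form an exact sequence
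\begin{equation}\label{les}
\cdots\lra H^{n-2}\stackrel{u}{\lra}H^n\lra K^n\lra H^{n-1}\lra\cdots .
\end{equation}
Moreover $H^n=0$ for $n\ll0$, and $\Hom^\bullet_{\cal F}(qX,qY)=H^\bullet[u^{-1}]$.

\begin{lemma}\label{lift}
i) Suppose that $K^\bullet$ sits in a single degree $j$. Then $H^j\cong K^j$, and a basis of $H^j$ gives a basis of the $\Z/2$-graded space $\Hom_{\cal F}(qX,qY)$.

ii) If $\iota X$ and $\iota Y$ are isomorphic spherical objects, then $X\cong Y$.
\end{lemma}

\begin{proof}
Suppose $K^n=0$ for $n<j$. By (\ref{les}) and induction, $H^n=0$ for $n<j$, and hence $H^j\cong K^j$. If also $K^n=0$ for $n>j$, then $H^\bullet=k[u]\otimes H^j$. This gives i). For ii), take $j=0$ and lift an isomorphism.
\end{proof}

\paragraph{2. The category ${\cal F}$.}
For a face, $D_{\rm sg}(\Lambda_F/\ell)=0$. For an edge we get $\Z/2$-graded vector spaces. For a vertex of valency $s$ we get $\Z/s$-graded matrix factorisations of $x^s$. These are the local categories from which Dyckerhoff and Kapranov \cite{DK} glue the $\Z/2$-graded Fukaya category of a ribbon graph.

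The cyclic order at $v$ is that of the arrows of $C_v$. It has opposite senses at $\bullet$- and $\circ$-vertices, so the ribbon graph is the spine of $\Sigma$. The parity shift used in gluing along an edge is absorbed by shifting at all $\circ$-vertices. Thus ${\cal F}$ is the $\Z/2$-graded Fukaya category of $\Sigma$.

We use the following standard properties of this category; see \cite{Se}, \cite{HKK}, \cite{AS}.
\begin{itemize}
\item An essential oriented simple closed curve with a rank one local system defines an object. The shift reverses the orientation.
\item If two such objects are isomorphic, their oriented curves are isotopic.
\item The reflection functor of such an object acts on the underlying curves by the Dehn twist. We orient $\Sigma$ so that this twist is positive.
\end{itemize}
At a corner of $F$, the object $q\widetilde S_F$ is the arc joining the two edges of the corner. So its curve is $\gamma_F$.

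\subsection{Proof of Theorem \ref{A}}

By Lemma \ref{lift} i), every mutation occurring in a word lifts to ${\cal D}$: take the cones of the lifted morphisms. Apply $q$ to the result. Then $\mu_k^+$ reverses the curve $\gamma_k$, applies the Dehn twist along $\gamma_k$ to those $\gamma_i$ for which $\Ext^1(S_k,S_i)\neq0$, and keeps the other curves. Similarly, $\mu_k^\pm\mu_k^\pm$ applies the Dehn twist, or its inverse, to all the curves.

The next lemma is the geometric form of the two by two move; compare \cite{GK}, \cite{STW}.

\begin{lemma}\label{half}
Let ${\cal W}\to{\cal W}'$ be a two by two move at $F$. There is a homeomorphism $\Sigma_{{\cal W}'}\to\Sigma_{\cal W}$ which sends the face curves of ${\cal W}'$ to the curves obtained by applying $\mu_F^+$ to the face curves of ${\cal W}$.
\end{lemma}

\begin{proof}
Shrink / expand moves do not change the surface or the isotopy classes of the curves. So we may assume that the four vertices of $F$ are trivalent, and that the move switches their colours.

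Near $\gamma_F$ the surface $\Sigma_{\cal W}$ is an annulus with four legs. They are attached alternately to its two sides, at the angles $0,\pi/2,\pi,3\pi/2$. The curves of the adjacent faces cross the annulus along the four short arcs between consecutive legs. Let these arcs run in the direction of increasing angle. Then $\gamma_F$ runs in the opposite direction.

Switching the colours switches the two sides. After the involution $x\mapsto1/x$ of the annulus, $\Sigma_{{\cal W}'}$ has the same description, but with the angles $0,-\pi/2,-\pi,-3\pi/2$ and with the core reversed. Rotating one side by $\pi$ or by $-\pi$ gives a homeomorphism to $\Sigma_{\cal W}$.

Either choice restores two opposite arcs, and adds a copy of $\gamma_F$ to each of the other two. Choose the rotation which alters the arcs dual to the arrows leaving $F$. On the corresponding curves it acts by the Dehn twist along $\gamma_F$ or by its inverse. The sign agrees with that of $\mu_F^+$, since both operations add a positive multiple of $[\gamma_F]$ in homology.
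\end{proof}

Given a word $w$, compose these homeomorphisms, the Dehn twists, and the homeomorphism $\Sigma_T\to\Sigma_{\varphi T}$ induced by $\varphi$. We get $h_w\in{\rm Mod}(\Sigma)$, with $h_{ww'}=h_wh_{w'}$. By construction, $\Phi_w(S_F)$ has a lift $X_F\in{\cal D}$ such that the curve of $qX_F$ is $h_w(\gamma_F)$.

Suppose $\Phi_w=1$. By Lemma \ref{lift} ii), $X_F\cong\widetilde S_F$. So $h_w$ preserves the isotopy class of every oriented curve $\gamma_F$.

The crossings of these curves correspond to the arrows. There are no $2$-cycles, so all crossings of two given curves have the same sign, and the curves are in minimal position. They cut $\Sigma$ into discs and once-punctured discs. A mapping class preserving a filling system of curves has finite order. Realise $h_w$ by an isometry of a hyperbolic metric, and the curves by geodesics. By (\ref{single}), two of the geodesics meet exactly once. The isometry fixes their common point and a tangent direction there. So $h_w=1$.

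Now suppose $\Phi_w=\Phi_{w'}$. Choose $w''$ with $\Phi_{ww''}=1$. Then $h_wh_{w''}=1=h_{w'}h_{w''}$. Therefore $\rho(\varphi,\Phi_w)=h_w$ is a well defined homomorphism.

The Dehn twists and the homeomorphisms of Lemma \ref{half} alter only annuli which map to discs in $S$. This gives the equivariance. Theorem \ref{A} is proved. \qed

\section{Gradings and the degree of a braid}\label{s4}

\paragraph{1. Gradings of a web.}
Put $A=\Z/d\Z$. A {\it grading} is an $A$-valued function $r$ on the edges of the web, whose sum at every vertex not on $\partial S$ is $1$. Orient the edges from $\circ$ to $\bullet$. Then $r$ is a $1$-chain whose boundary, modulo $\partial S$, is
$$
E=\sum\bullet-\sum\circ .
$$
If $S$ has boundary, a grading exists because the web is connected. Otherwise it exists if and only if the total mass of $E$ vanishes in $A$.

Count the vertices on the sides of a triangle with weight $1/2$, and omit the corners. The mass of $E$ in one triangle is
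\begin{equation}\label{massE}
\binom m2-\binom{m-2}2-\frac32(m-2)=\frac m2 .
\end{equation}
A surface without boundary has $2(2g-2+n)$ triangles, and $n$ further $\circ$-vertices at the punctures. The total mass is therefore $d$, and a grading always exists.

\paragraph{2. The graded category.}
Given $r$, the potential is homogeneous of weight $1$. So the cyclic $A_\infty$-algebra ${\cal E}=\bigoplus\Ext^\bullet(S_i,S_j)$ is $A$-graded. An arrow $a$ has weight $r(a)$, its dual has weight $1-r(a)$, and $\Ext^3$ has weight $1$.

Let ${\cal M}$ be the derived category of $A$-graded ${\cal E}$-modules with finite dimensional cohomology. Write $\langle c\rangle$ for the weight shift. The objects $S_i\langle c\rangle$ generate a subcategory ${\cal C}^{\rm gr}$. Since ${\cal E}$ is cyclic,
\begin{equation}\label{CY}
\Hom(X,N)\cong\Hom(N\langle1\rangle,X[3])^*,\qquad X\in{\cal M},\ N\in{\cal C}^{\rm gr}.
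\end{equation}
The reflection functors lift to autoequivalences of ${\cal M}$, given by the usual cones. They send every object of ${\cal M}/{\cal C}^{\rm gr}$ to an isomorphic one.

The group $K_0({\cal C}^{\rm gr})$ is free over $\Z[A]$ with the basis $[S_i]$, where $[X\langle c\rangle]=t^c[X]$. Its Euler form is
$$
\chi(X,Y)=\sum_{j,c}(-1)^jt^c\dim\Hom(X\langle c\rangle,Y[j]).
$$
On the basis it is given by
\begin{equation}\label{chi}
\chi_r(i,j)=\delta_{ij}(1-t)-\sum_{a:i\to j}t^{r(a)}+\sum_{a:j\to i}t^{1-r(a)}.
\end{equation}
The functor ${\rm R}_{S_i}$ acts by $[Y]\mapsto[Y]-\chi(S_i,Y)[S_i]$. This map has determinant $t$.

Let $I_i\in{\cal M}$ be the one dimensional module at the vertex $i$. It is characterised by the following property: $\Hom(S_j\langle c\rangle,I_i[n])$ is $k$ for $(j,c,n)=(i,0,0)$, and is zero otherwise. Indeed, on a one dimensional minimal module all operations other than the action of the unit vanish for degree reasons.

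\begin{lemma}\label{am}
If $I_i\cong I_i\langle c\rangle$ in ${\cal M}/{\cal C}^{\rm gr}$, then $c=0$.
\end{lemma}

\begin{proof}
We follow \cite{Am}. Let $I,I'$ be weight shifts of $I_i$. It is enough to show that $\Hom(I,I')$ does not change in the quotient.

By (\ref{CY}), $\Hom(I,S_j\langle c\rangle[n])=0$ unless $n=3$. Truncate in the $t$-structure whose simple objects are the $S_j\langle c\rangle$. We see that any map $I\to N$ with $N\in{\cal C}^{\rm gr}$ factors through an object $N'$ built from the $S_j\langle c\rangle[n]$ with $n\geq3$. For such $N'$,
$$
\Hom(N',I')=\Hom(N'[-1],I')=0 .
$$
The first vanishing shows that a map $I\to I'$ which factors through ${\cal C}^{\rm gr}$ is zero. Next, a morphism in the quotient is a roof $I\leftarrow Z\to I'$, and we may assume that the cone of $Z\to I$ is such an $N'$. By the second vanishing, $Z\to I'$ factors through $I$.
\end{proof}

\paragraph{3. Proof of Theorem \ref{B} i).}
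Let $\beta$ be a product of the functors ${\rm R}_{S_i}^{\pm1}$ with exponent sum $N$. Suppose that $\beta(S_i)\cong S_i$ in ${\cal C}$ for all $i$. These isomorphisms span one dimensional spaces, so they are homogeneous. Thus $\beta(S_i)\cong S_i\langle c_i\rangle$ in ${\cal C}^{\rm gr}$.

The characterisation of $I_i$ gives $\beta(I_i)\cong I_i\langle c_i\rangle$. But $\beta(I_i)\cong I_i$ in ${\cal M}/{\cal C}^{\rm gr}$. By Lemma \ref{am}, all $c_i$ vanish. So $\beta$ acts trivially on $K_0({\cal C}^{\rm gr})$. Taking determinants, we get $t^N=1$, that is, $N=0$ in $A$. Hence the degree is well defined.

By Lemma \ref{orbit}, $\Phi_w{\rm R}_{S_F}\Phi_w^{-1}={\rm R}_{\Phi_w(S_F)}$ is conjugate in $\Br_{G,S}$ to a generator. So the degree is invariant under $\Gamma_{G,S}$.

Reflection functors at the ends of a single arrow satisfy the braid relation \cite{ST}, and hence are conjugate. By (\ref{single}), for $m\geq3$ all generators are conjugate. This gives the last claim. \qed

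\section{The central extension of the mapping class group}\label{s5}

Choose $T$ so that it contains the arc $\partial S'$. Below, a {\it path} is a sequence of flips inside $S'$, and a {\it loop} is a path from $T$ to $T$. Any two triangulations of $S'$ are connected by a path. Put $H=H_1(S';\Q)$.

\subsection{The degree of a loop of flips}

Let ${\cal H}\subset{\cal C}$ be the heart generated by the $S_F$. Follow the two by two moves of a loop $p$, choosing the signs by the {\it tropical rule}:
\begin{itemize}
\item If the object to be mutated lies in ${\cal H}$, use $\mu^+$, and call the move {\it green}.
\item If it lies in ${\cal H}[-1]$, use $\mu^-$, and call the move {\it red}.
\end{itemize}
With this rule all objects stay in ${\cal H}$ or in ${\cal H}[-1]$, and their classes are the $c$-vectors \cite{Ke}.

A loop of flips induces the identity cluster transformation, since flips are changes of coordinates on one moduli space \cite{FG}. So the final $c$-vectors are the basis vectors, and the tropical sequence of mutations returns every $S_F$ to itself.

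Let $N(p)$ be the number of red moves. It depends only on the subquiver formed by the faces inside $S'$, and not on the rest of $S$.

\begin{lemma}\label{red}
For a loop $p$ one has $\deg\Phi_p=N(p)$ modulo $d$.
\end{lemma}

\begin{proof}
Run the sequence which uses only $\mu^+$ alongside the tropical one. By induction, the first collection is the image of the second under some $\beta\in\Br_{G,S}$. A green move does not change $\beta$. By (\ref{sq}), a red move at an object $X$ replaces $\beta$ by $\beta{\rm R}_X$. Finally, $\deg{\rm R}_X=1$ by Lemma \ref{orbit}.
\end{proof}

\subsection{An affine action on gradings}

To study $N(p)$ we may replace $S$ by the surface obtained by gluing one triangle to $S'$ along $\partial S'$. This surface has boundary, so its web has an integral grading $r_0$.

Let $D_T$ be the set of faces inside $S'$, each marked by its point of the subdivision. The graph ${\cal W}_T\cap S'$ is a spine of $S'-D_T$. For $F\in D_T$, let $z_F$ be the cycle around $F$. We orient it so that it equals $+1$ on the arrows entering $F$, and $-1$ on those leaving $F$. Set
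$$
V_T=H_1(S'-D_T;\Q)/\langle z_F-z_{F'}\rangle,\qquad 0\lra\Q z\lra V_T\lra H\lra0 .
$$
Here $z$ is the common class of the $z_F$. It is non-zero since $S'$ has boundary.

Consider rational chains on ${\cal W}_T\cap S'$ with sum $1$ at the inner vertices, and with the same sums as $r_0$ at the vertices on $\partial S'$. Modulo the cycles $z_F-z_{F'}$, they form an affine space $L_T$ over $V_T$.

\paragraph{1. Two by two moves.}
At the face $F$ of a move, two arrows $b_1,b_2$ enter and two arrows $a_1,a_2$ leave. There are triangles $b_1a_1x_1$ and $b_2a_2x_2$. The move erases $x_1,x_2$, reverses the $a_i$ and $b_i$, and creates the composite arrows $[b_1a_2]$ and $[b_2a_1]$. Give a composite arrow the sum of the two weights, and set
$$
\begin{array}{ll}
r^+(a_i^*)=-r(a_i),& r^+(b_i^*)=1-r(b_i),\\[2pt]
r^-(a_i^*)=1-r(a_i),& r^-(b_i^*)=-r(b_i).
\end{array}
$$
The sums at the two new vertices equal $1$, and the sums at the four outer vertices are unchanged. So $r^\pm$ are gradings, and
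\begin{equation}\label{pm}
r^+=r^--z_F .
\end{equation}

The maps $r\mapsto r^\pm$ are affine. Their common linear part preserves the intersection numbers of a cycle with the paths between the points of $D_T$. So it is the identity on $H_1(S'-D_T)$.

A grading extends uniquely through a shrink / expand move. Using $r^+$ at each two by two move, and then the isotopies, we assign an affine map $f_p:L_T\to L_{T'}$ to a path $p$ from $T$ to $T'$. Its linear part is induced by a homeomorphism $g_p:(S',D_T)\to(S',D_{T'})$. This homeomorphism is a product of homeomorphisms supported in the quadrilaterals of the flips.

\paragraph{2. Transport of chains.}
Take a rotation invariant rational $0$-chain on a model triangle, which avoids the corners and is symmetric on each side. Let $|Z|$ be its mass. The sum of its copies is a $0$-chain $Z_T$ on $S'$. Up to chains on $\partial S'$, both $E$ and $D$ have this form. By (\ref{massE}) and a count of the points of the subdivision,
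\begin{equation}\label{mass}
|E|=\frac m2,\qquad |D|=\binom{m-1}2+\frac32(m-1)=\frac{m^2-1}2 .
\end{equation}

A flip changes $Z_T$ by the boundary of a $1$-chain in its quadrilateral, regarded as an abstract disc. This $1$-chain is unique up to homology. Let $x$ be a $1$-chain with $\partial x=Z_T$ modulo $\partial S'$. Adding these $1$-chains along a path $p$, we get the {\it transport} $x^p$. For $\varphi\in M$ and a path $p$ from $T$ to $\varphi T$, set
$$
j_Z(\varphi)=\varphi x-x^p\in H .
$$

Fix a nowhere vanishing vector field $\xi_0$ on $S'$. Let $\nu(\varphi)\in H$ be the Poincar\'e dual of the difference of the winding numbers of $\varphi\xi_0$ and $\xi_0$. This is a crossed homomorphism. By a theorem of Morita \cite{M}, its cup square with respect to the intersection form is
\begin{equation}\label{mor}
\nu\cup\nu=\pm\kappa_1\in H^2(M;\Q).
\end{equation}

\begin{lemma}\label{tr}
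Transport along a loop preserves the homology class of $x$. The map $j_Z$ is a crossed homomorphism, cohomologous to $\pm2|Z|\,\nu$.
\end{lemma}

\begin{proof}
Changing $x$ changes $j_Z$ by a coboundary. In each triangle, join the points of $Z$ to the centre. A flip changes the resulting $1$-chain only in its quadrilateral. So we may assume that $Z$ is the centre, with mass $1$.

Let $\xi_T$ be the horocyclic line field. It is transverse to the edges and has one singularity, of index $-1/2$, at each centre. The angle between $\xi_T$ and $\xi_0$ is a map from the complement of the centres to ${\mathbb R}{\mathbb P}^1$. Let $x_T$ be the preimage of a generic point, suitably oriented. Then $\partial x_T=Z_T$ modulo $\partial S'$.

A flip changes $\xi_T$ only inside its quadrilateral. So the transport of $x_T$ along any path ending at $T'$ is $x_{T'}$. This proves the first claim.

The cycle $\varphi x_T-x_{\varphi T}$ is dual to the angle between $\varphi\xi_0$ and $\xi_0$, regarded as line fields. So it equals $\pm2\nu(\varphi)$.
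\end{proof}

\begin{proposition}\label{trans}
For a loop $p$, the map $f_p$ is the translation by $-N(p)z$.
\end{proposition}

\begin{proof}
Take an integral grading $r$. Move it along $p$, using $r^+$ at the green moves and $r^-$ at the red ones. Call the result $r'$. By (\ref{pm}), $f_p(r)=r'-N(p)z$. So it suffices to show that $r'=r$ in $L_T$.

As a chain in $S'$, the grading $r'$ is the transport of $r$ for $Z=E$. By Lemma \ref{tr}, the cycle $r'-r$ is homologous to zero in $S'$. Therefore
$$
r'-r=\sum_{F\in D_T}n_Fz_F .
$$
Put $n_F=0$ for $F\notin D_T$. We must show that $\sum n_F=0$.

Perform the tropical sequence of mutations in ${\cal C}^{\rm gr}$. A mutation at $k$ replaces $[S_k]$ by $-[S_k]$. For $\mu^+$ and $\mu^-$ respectively, it replaces $[S_i]$ by
$$
[S_i]+\sum_{a:k\to i}t^{r(a)}[S_k],\qquad\qquad [S_i]+\sum_{b:i\to k}t^{-r(b)}[S_k].
$$
Substituting into (\ref{chi}), we find that the Euler form in the new basis is $\chi_{r^\pm}$. Here the terms of $x_i$ and $[b_ia_i]$ cancel, since these opposite arrows have weights adding up to $1$. For the same reason, shrink / expand moves do not change (\ref{chi}).

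After forgetting the grading, the final objects are the $S_F$. So they are $S_F\langle c_F\rangle$ for some integers $c_F$. Each change of basis has determinant $-1$, and hence
$$
\sum_Fc_F=0 .
$$
Mutations occur only at the faces of $D_T$, and they only add classes supported on $D_T$. So $c_F=0$ for $F\notin D_T$.

The final Euler form can now be written in two ways:
$$
t^{c_j-c_i}\chi_r(i,j)=\chi_{r'}(i,j)=t^{n_j-n_i}\chi_r(i,j).
$$
The quiver is connected and has no $2$-cycles, so $n_F-c_F$ does not depend on $F$. It vanishes at the faces on $\partial S'$. Thus $\sum n_F=\sum c_F=0$.
\end{proof}

\subsection{Proofs of Theorem \ref{B} ii) and Theorem \ref{C}}

\paragraph{1. An integral extension.}
For $\varphi\in M$ and a path $p$ from $T$ to $\varphi T$, let $U_p=f_p^{-1}\circ\varphi$. It is an affine automorphism of $L_T$, and $U_{pp'}=U_pU_{p'}$. By Proposition \ref{trans}, for a loop $U_p$ is the translation by $N(p)z$. Therefore the pairs $(\varphi,U_p+nz)$, $n\in\Z$, form a central extension $\widehat M$ of $M$ by $\Z$.

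Let $\zeta\in\Gamma_{G,S}/{\rm Ker}(\deg)$ be the class of a reflection functor ${\rm R}_{S_F}$. Consider the map
$$
\widehat M\lra\Gamma_{G,S}/{\rm Ker}(\deg),\qquad(\varphi,U_p+nz)\longmapsto(\varphi,\Phi_p)\,\zeta^n .
$$
It is well defined. Indeed, two paths ending at $\varphi T$ can be completed to loops by a common return path, and on loops Lemma \ref{red} agrees with Proposition \ref{trans}. The map is a homomorphism. So the extension in Theorem \ref{B} ii) is the reduction of $\widehat M$ modulo $d$.

\paragraph{2. Its class.}
Choose a $1$-chain $x$ with $\partial x=D_T$ modulo $\partial S'$. Intersection with $x$ is a linear function $\lambda$ on $V_T$. We orient $S'$ so that $\lambda(z)=1$. For an element $(\varphi,U)\in\widehat M$, put
$$
\alpha(U)=\lambda(Ur_0-r_0).
$$
Then $\alpha(U+z)=\alpha(U)+1$. So the coboundary of $\alpha$ represents the rational class of $\widehat M$, up to sign.

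The linear part of $U=U_p$ is induced by $g_p^{-1}\varphi$, and $g_px$ is homologous to the transport $x^p$. Hence for $y\in V_T$,
$$
\lambda(g_p^{-1}\varphi y)-\lambda(y)=(\varphi^{-1}g_px-x)\cdot y=-j_D(\varphi)\cdot\varphi y .
$$
For a second element $(\psi,U')$, the image of $U'r_0-r_0$ in $H$ is $j_E(\psi)$. Taking $y=U'r_0-r_0$, we get
$$
\alpha(UU')-\alpha(U)-\alpha(U')=-j_D(\varphi)\cdot\varphi j_E(\psi).
$$
The right hand side is $-j_D\cup j_E$. By Lemma \ref{tr}, (\ref{mass}) and (\ref{mor}), the class of $\widehat M$ is
$$
\pm\,4\cdot\frac{m^2-1}2\cdot\frac m2\ \nu\cup\nu=\pm(m^3-m)\kappa_1 .
$$
Since $H^2(M;\Z)$ has no torsion, this holds integrally. Theorem \ref{B} is proved. \qed

\paragraph{3. Splittings.}
Since $g\geq4$, there is a subsurface $S'$ of genus $3$. Suppose that (\ref{ext}) splits over a subgroup $\Gamma'\subset\Gamma_S$, and let $M'$ be the preimage of $\Gamma'$ in $M$. Then $(m^3-m)\kappa_1$ vanishes in $H^2(M';\Z/d\Z)$.

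Let $S$ have boundary, so that $d=0$, and let $\Gamma'$ have finite index. Then $M'$ has finite index in $M$, so restriction to $M'$ is injective on rational cohomology. This contradicts $\kappa_1\neq0$.

Let $S$ have no boundary, and let $\Gamma'=\Gamma_S$. The group $H^2(M;\Z)/d$ embeds into $H^2(M;\Z/d\Z)$, and $\kappa_1$ is $12$ times a generator of $H^2(M;\Z)$. So $d$ divides $12(m^3-m)$. Theorem \ref{C} is proved. \qed

\end{document}
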